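\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\OO{\mathcal{O}}
\def\x{\mathbf{x}}
\def\B{\mathsf{B}}
\def\e{\varepsilon}

\title{Finding pathologies in finitely generated cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated cluster algebra need not equal its upper cluster algebra, even when it is normal, and that it need not be normal. We also show that a finitely generated upper cluster algebra need not be Cohen--Macaulay. The three examples have rank five and no frozen variables, and every computation can be checked by hand.
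\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite generation}

A seed determines two rings of rational functions. The \emph{cluster algebra} $\A$ is generated by the cluster variables, and the \emph{upper cluster algebra} $\U\supseteq\A$ consists of the functions which are Laurent polynomials in every cluster. The questions of when $\A=\U$, and of when these rings are finitely generated, go back to \cite[\S1]{BFZ05}.

So far, the two questions have tended to have the same answer. A locally acyclic cluster algebra is finitely generated, normal, and equal to $\U$ \cite{Mul13,Mul14}. The standard examples with $\A\neq\U$ are the Markov cluster algebra \cite{BFZ05,Mul13} and the cluster algebras of other closed surfaces of positive genus \cite{Lad13,MoW}, and these are not finitely generated. Moreover, a purely ring-theoretic hypothesis can force equality: a factorial cluster algebra equals $\U$ \cite{GLS13}. This leads to the main problem of this note. \emph{If $\A$ is finitely generated, is $\A=\U$? If not, is $\U$ at least the normalization of $\A$?}

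There is a companion problem for $\U$. This ring is always normal, although it can be infinitely generated \cite{Spe13,GHK15}. Locally acyclic cluster algebras have canonical singularities in characteristic zero \cite{BMRS15}, all lower bound algebras are Cohen--Macaulay \cite{MRZ18}, and the non-acyclic examples of \cite[\S6.2]{MM15} are hypersurfaces. \emph{If $\U$ is finitely generated, is it Cohen--Macaulay?}

\subsection{Three counterexamples}

To our knowledge, both problems have remained open. We answer them in the negative.

\begin{thm}\label{thm: main}
There are seeds of rank five, without frozen variables, with each of the following properties.
\begin{enumerate}
\item $\A$ is normal and is generated by eight cluster variables, but $\A\neq\U$.
\item $\A$ is finitely generated, but is not normal.
\item $\U$ is finitely generated, but is not Cohen--Macaulay.
\end{enumerate}
The seeds in (1) and (3) are skew-symmetric, and the seed in (2) is skew-symmetrizable.
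\end{thm}

The method is that of Matherne and Muller \cite{MM15}. They observed that $\U$ is the ring of functions on the complement of the \emph{deep locus}, the closed set missed by the cluster tori. A Noetherian ring between $\A$ and $\U$ therefore equals $\U$ exactly when it is normal and its deep locus has codimension at least two. They used this to certify presentations of $\U$, working with one seed and its neighbors. We use it to compute $\U$ up to a finite extension, and then recover $\A$ from $\U$ by means of a grading. Parts (1) and (2) show that each of their two conditions can fail for a finitely generated $\A$.

The quivers for (1) and (3) are drawn in Figure \ref{fig: seeds}. The seed for (2) comes from the first quiver by doubling one column of its matrix. The three parts are proved as Corollary \ref{coro: normal}, Proposition \ref{prop: nonnormal}, and Propositions \ref{prop: HMfg} and \ref{prop: HMcm}.

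\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=1pt,minimum size=5mm}]
\node[vx] (x) at (210:1.1) {$x$};
\node[vx] (y) at (-30:1.1) {$y$};
\node[vx] (z) at (90:1.1) {$z$};
\node[vx] (u) at (30:1.9) {$u$};
\node[vx] (v) at (150:1.9) {$v$};
\foreach \s/\t in {x/y,y/z,z/x}{
 \draw[->] (\s) to[bend left=9] (\t);
 \draw[->] (\s) to[bend right=9] (\t);}
\foreach \s/\t in {z/u,u/y,x/v,v/z}{\draw[->] (\s) to (\t);}
\begin{scope}[xshift=5.5cm,yshift=.1cm]
\foreach \i in {0,...,4}{\node[vx] (p\i) at (90+72*\i:1.5) {$x_{\i}$};}
\foreach \s/\t in {0/1,1/2,2/3,3/4,4/0}{
 \draw[->] (p\s) to[bend left=9] (p\t);
 \draw[->] (p\s) to[bend right=9] (p\t);}
\foreach \s/\t in {0/3,1/4,2/0,3/1,4/2}{\draw[->] (p\s) to (p\t);}
\end{scope}
\end{tikzpicture}
\caption{The Markov quiver with two ears, and the pentagon quiver.}
\label{fig: seeds}
\end{figure}

\begin{rem}
If frozen variables are present and are not inverted, then the equality $\A=\U$ can depend on the ground ring \cite{BMS19}. That phenomenon plays no role here.
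\end{rem}

\section{Cluster algebras}

This section fixes notation and states the results from the literature that we need. All cluster algebras are taken over $\ZZ$, without frozen variables.

\subsection{Seeds and mutation}

A \textbf{seed} consists of a skew-symmetrizable integer $n\times n$ matrix $\B$ and a \emph{cluster} $\x=(x_1,\dots,x_n)$ which freely generates a field $\mathcal F$ over $\QQ$. Set
\[ m_i^+=\prod_{\B_{ji}>0}x_j^{\B_{ji}},\qquad m_i^-=\prod_{\B_{ji}<0}x_j^{-\B_{ji}},\qquad P_i=m_i^++m_i^-,\qquad \rho_i=m_i^+/m_i^-. \]
The $P_i$ are the \emph{exchange polynomials}. The \emph{ratios} $\rho_i$ record the columns of $\B$.

\textbf{Mutation} at $x_i$ replaces $x_i$ by $x_i'=P_i/x_i$. The usual rule for mutating $\B$ takes the following form. The ratio $\rho_i$ is inverted. In every other ratio, $x_i$ is replaced by $m_i^+/x_i'$ if it occurs in the numerator, and by $m_i^-/x_i'$ if it occurs in the denominator. Mutation preserves the rank of $\B$, and it neither creates nor destroys a zero column.

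The \textbf{cluster algebra} $\A$ is generated by the variables of all seeds reached by iterated mutation. The \textbf{upper cluster algebra} $\U$ is the intersection of the Laurent rings of these seeds. The Laurent phenomenon \cite{FZ02} says that $\A\subseteq\U$. Replacing $\B$ by $-\B$ does not change the clusters.

\subsection{Upper bounds}

For each $i$, define the \textbf{chart}
\[ C_i=\ZZ[x_j^{\pm1}\mid j\neq i][x_i,x_i'], \]
whose only relation is $x_ix_i'=P_i$. It is the intersection of the Laurent rings of $\x$ and of its mutation at $x_i$ \cite[Lemma 4.1]{BFZ05}. The \textbf{upper bound} $\U_\x=\bigcap_iC_i$ is therefore a normal domain containing $\U$.

A seed is \emph{coprime} if its exchange polynomials are pairwise coprime in $\ZZ[x_1,\dots,x_n]$.

\begin{thm}[{\cite[Corollary 1.7]{BFZ05}}]\label{thm: BFZ}
If every seed of $\A$ is coprime, then $\U=\U_\x$.
\end{thm}

\begin{lemma}\label{lemma: coprime}
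Suppose that a seed has no zero column and is not coprime. Then two of its columns satisfy a linear relation with odd integer coefficients.
\end{lemma}
\begin{proof}
Write the $i$th column as $\alpha w$, with $w$ primitive, and let $t=\x^w$. Up to a unit of the Laurent ring, $P_i=1+t^\alpha$, and the irreducible factors of $P_i$ are non-constant polynomials in $t$. If $P_j$ shares one of them, then the $j$th column is $\beta w$ for some $\beta$, and $1+t^\alpha$ and $1+t^\beta$ have a common complex root. The order of this root determines the power of $2$ dividing each of $\alpha$ and $\beta$. Hence $\alpha/\gcd(\alpha,\beta)$ and $\beta/\gcd(\alpha,\beta)$ are both odd.
\end{proof}

\subsection{Gradings}\label{section: gradings}

Every cluster variable has the form
\begin{equation}\label{eq: separation}
\x^gF(\rho_1,\dots,\rho_n),
\end{equation}
where $g\in\ZZ^n$ is its \emph{$g$-vector} and $F$ is an integer polynomial \cite[Corollary 6.3]{FZ07}. The $g$-vector of a monomial in a cluster is defined additively.

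Suppose the $x_i$ are given degrees for which every $\rho_i$ has degree zero. Then $\U_\x$ is a graded subring of the Laurent ring, and the variable \eqref{eq: separation} is homogeneous of degree $\deg\x^g$. It follows that the ratios of every seed have degree zero. To control the degrees, we use the \emph{enough $g$-pairs property} of Cao and Li.

\begin{thm}[\cite{CL20}]\label{thm: CL}
Let $I\subseteq\{1,\dots,n\}$, and let $w$ be a cluster variable. There is a seed, reached from the initial one by mutating only at indices in $I$, and a monomial $m$ with non-negative exponents in the variables of that seed indexed by $I$, such that the $g$-vectors of $w$ and $m$ have the same $i$th entry for all $i\in I$.
\end{thm}

\section{A criterion for $\U_\x$}

This section adapts the codimension criterion of \cite[\S\S4.3--4.4]{MM15} to a candidate ring which is not known to be normal.

\subsection{The normalization criterion}

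A \emph{point} of a ring will mean a point of its spectrum with values in an algebraically closed field, of any characteristic. Dimensions of sets of points are taken over that field.

\begin{lemma}\label{lemma: criterion}
Let $S$ be a finitely generated ring with $\ZZ[x_1,\dots,x_n]\subseteq S\subseteq\U_\x$. Assume the following.
\begin{enumerate}
\item[(a)] For each $i$, we have $x_i'\in S[x_j^{-1}\mid j\neq i]$.
\item[(b)] Over every algebraically closed field, the points of $S$ at which two or more of the $x_i$ vanish form a set of dimension at most $n-2$.
\end{enumerate}
Then $\U_\x$ is the normalization of $S$, and is a finite $S$-module. If $S$ is Cohen--Macaulay, then $\U_\x=S$.
\end{lemma}
\begin{proof}
We use two standard facts about a domain $T\supseteq\ZZ$ which is finitely generated over $\ZZ$. Its normalization is a finite $T$-module, and each prime $\mathfrak p$ satisfies
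\[ \operatorname{ht}\mathfrak p+\dim T/\mathfrak p=1+\operatorname{trdeg}_\QQ T. \]

Let $T=S$ if $S$ is Cohen--Macaulay, and otherwise let $T$ be the normalization of $S$. In both cases $T\subseteq\U_\x$, and $T$ is the intersection of its localizations at primes of height one. By (b), $\dim T/(x_i,x_j)\leq n-1$ for $i\neq j$. A prime $\mathfrak p$ of height one therefore contains at most one of the variables. Choose $i$ so that $x_j\notin\mathfrak p$ for all $j\neq i$. By (a), $T_{\mathfrak p}\supseteq C_i\supseteq\U_\x$. Intersecting over $\mathfrak p$ gives $T=\U_\x$.
\end{proof}

\begin{rem}
Condition (b) is an upper bound on a dimension. It can be verified with any relations that happen to be known, so a presentation of $S$ is not required.
\end{rem}

\section{Examples: the Markov quiver with two ears}

This section proves parts (1) and (2) of Theorem \ref{thm: main}.

\subsection{Generalities}

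For $k\in\{1,2\}$ and $\e\in\{0,1\}$, consider a cluster $\x=(x,y,z,u,v)$ with exchange matrix
\[ \B_{k,\e}=\begin{bmatrix}
0&2&-2&0&k\\ -2&0&2&-1&0\\ 2&-2&0&1&-k\\ 0&1&-1&0&k\e\\ -1&0&1&-\e&0
\end{bmatrix}. \]
Its ratios are
\begin{equation}\label{eq: ratios}
\frac{z^2}{vy^2},\qquad\frac{ux^2}{z^2},\qquad\frac{vy^2}{ux^2},\qquad\frac{z}{v^\e y},\qquad\Big(\frac{u^\e x}{z}\Big)^k.
\end{equation}
The first quiver in Figure \ref{fig: seeds} is $\B_{1,0}$, and we call $u$ and $v$ its \emph{ears}. Our initial seeds will have $\e=0$; those with $\e=1$ arise by mutation.

To such a seed, attach the element $M\in\mathcal F$ defined by
\begin{equation}\label{eq: M}
xyzM=ux^2+vy^2+z^2.
\end{equation}
At $u=v=1$, this is the extra generator of the Markov upper cluster algebra in \cite[\S6.2]{MM15}. It is a polynomial in $u$ and $v$, and
\begin{equation}\label{eq: Mcharts}
M=\frac{ux+x'}{yz}=\frac{vy+y'}{xz}=\frac{z+z'}{xy}.
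\end{equation}
Hence $M\in\U_\x$, and $x',y',z'\in\ZZ[x,y,z,u,v,M]$.

Give $x,y,z$ degree $1$, and $u,v$ degree $0$. The ratios have degree $0$, and $\deg M=-1$.

\begin{lemma}\label{lemma: degrees}
Every cluster variable has non-negative degree. If its degree is zero, then the first three entries of its $g$-vector are zero.
\end{lemma}
\begin{proof}
Let $I=\{1,2,3\}$. Mutation at an index in $I$ negates the upper left $3\times3$ block of the matrix. By induction, along any sequence of such mutations, the exchange polynomials indexed by $I$ have degree $2$ and the variables indexed by $I$ have degree $1$.

Given a cluster variable $w$, take $m$ as in Theorem \ref{thm: CL}. The degree is the sum of the first three entries of the $g$-vector, so $\deg w=\deg m\geq0$. If this is zero, then $m=1$, whose $g$-vector is zero.
\end{proof}

Thus $M\notin\A$. The next two lemmas show that the ears nevertheless put certain multiples of $M$ in $\A$. Both remain true if the matrices are negated.

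\begin{lemma}\label{lemma: uflip}
Mutating $(\x,\B_{k,\e})$ at $u$, $y$ and $z$, in this order, produces
\[ a=\frac{v^\e y+z}{u},\qquad c=\frac{x^2+az}{y},\qquad p=\frac{v^{1-\e}a+c}{z}, \]
and $up=xM+v+1$. If $\e=0$, then the cluster $(x,a,c,p,v)$ has matrix $\B_{k,1}$, and the element attached to it is again $M$.
\end{lemma}
\begin{proof}
Starting from \eqref{eq: ratios}, the ratios after each step are as follows. The last row assumes $\e=0$.
\[ \renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccccc}
(x,y,z,a,v)&\frac{z^2}{vy^2}&\frac{x^2}{az}&\frac{v^{1-\e}ay}{x^2}&\frac{v^\e y}{z}&\big(\frac{x}{a^\e z^{1-\e}}\big)^k\\
(x,c,z,a,v)&\frac{c^2}{va^2}&\frac{az}{x^2}&\frac{v^{1-\e}a}{c}&\frac{v^\e x^2}{cz}&\big(\frac{x}{a^\e z^{1-\e}}\big)^k\\
(x,c,p,a,v)&\frac{c^2}{va^2}&\frac{va^2}{px^2}&\frac{c}{va}&\frac{px^2}{c^2}&\big(\frac{px}{c}\big)^k
\end{array} \]
This gives the three variables and the final matrix. Next,
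\[ upyz=ux^2+(v^\e y+z)(v^{1-\e}y+z)=xyzM+(v+1)yz. \]
Finally, let $\e=0$. Using $x^2=yc-az$ and $pz=va+c$, we find
\[ px^2+va^2+c^2=c(py-a+c)=c\big(p(y+z)-(v+1)a\big)=xacM.\qedhere \]
\end{proof}

\begin{lemma}\label{lemma: vflip}
Mutating $(\x,\B_{2,\e})$ at the indices $5,1,3,5$, in this order, produces
\[ b=\frac{u^{2\e}x^2+z^2}{v},\quad \bar x=\frac{y^2+b}{x},\quad \bar z=\frac{u^\e y^2+u^{1-\e}b}{z},\quad r=\frac{\bar x^2+\bar z^2}{b}, \]
and $vr=(yM)^2+(u-1)^2$. If $\e=0$, then the cluster $(\bar x,y,\bar z,u,r)$ has matrix $-\B_{2,0}$, and the element attached to it is again $M$.
\end{lemma}
\begin{proof}
The ratios after each step are as follows, again with $\e=0$ in the last row.
\[ \renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccccc}
(x,y,z,u,b)&\frac{b}{y^2}&\frac{ux^2}{z^2}&\frac{u^{2\e-1}y^2}{b}&\frac{b^\e z^{1-2\e}}{y}&\frac{z^2}{u^{2\e}x^2}\\
(\bar x,y,z,u,b)&\frac{y^2}{b}&\frac{ub^2}{\bar x^2z^2}&\frac{u^{2\e-1}y^2}{b}&\frac{b^\e z^{1-2\e}}{y}&\frac{\bar x^2z^2}{u^{2\e}y^4}\\
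(\bar x,y,\bar z,u,b)&\frac{y^2}{b}&\frac{u^{2\e-1}\bar z^2}{\bar x^2}&\frac{u^{1-2\e}b}{y^2}&\big(\frac{y}{\bar z}\big)^{1-2\e}&\frac{\bar x^2}{\bar z^2}\\
(\bar x,y,\bar z,u,r)&\frac{ry^2}{\bar z^2}&\frac{\bar z^2}{u\bar x^2}&\frac{u\bar x^2}{ry^2}&\frac{y}{\bar z}&\frac{\bar z^2}{\bar x^2}
\end{array} \]
Put $\eta=yM$ and $t=u^\e-u^{1-\e}=\pm(u-1)$. By \eqref{eq: M},
\begin{equation}\label{eq: bars}
v\bar x=\eta z+tu^\e x,\qquad v\bar z=\eta u^\e x-tz.
\end{equation}
Adding the squares gives $v^2br=vb(\eta^2+t^2)$, which is the formula for $vr$. When $\e=0$, expanding with \eqref{eq: bars} also gives
\[ v^2(\bar x\bar z\eta-u\bar x^2-\bar z^2)=(\eta^2+t^2)(xz\eta-ux^2-z^2)=vr\cdot vy^2. \]
Thus $\bar xy\bar zM=u\bar x^2+ry^2+\bar z^2$.
\end{proof}

\begin{rem}
In the once-punctured torus, $xM$ and $yM$ correspond to two closed curves. The subquiver on $y,z,u$ is that of an annulus with three marked points, and the formula for $up$ is a skein relation of the kind studied in \cite{MuW13}. This is the reason for attaching ears. The idea behind Lemma \ref{lemma: degrees}, that a subquiver constrains the $g$-vectors of the whole quiver, already appears in \cite{Mul16}.
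\end{rem}

\subsection{A normal cluster algebra with $\A\neq\U$}

Take the seed $(\x,\B_{1,0})$. Let $a=(y+z)/u$ and $p$ be as in Lemma \ref{lemma: uflip}, and let $b=v'=(x+z)/v$.

Exchanging $x\leftrightarrow y$ and $u\leftrightarrow v$ negates $\B_{1,\e}$ and fixes $M$, so Lemma \ref{lemma: uflip} has a mirror image. Apply this mirror image to $\x$ and to $(x,a,c,p,v)$. We obtain cluster variables $r$ and $s$, and altogether
\begin{equation}\label{eq: prs}
up=xM+v+1,\qquad vr=yM+u+1,\qquad vs=aM+p+1.
\end{equation}
Multiplying the last equation by $u$ gives
\begin{equation}\label{eq: uvs}
uvs=(x+y+z)M+u+v+1,\qquad\text{and hence}\qquad us=bM+r+1.
\end{equation}

\begin{prop}\label{prop: presentation}
For the seed $(\x,\B_{1,0})$, we have
\[ \U=\ZZ[u,v,s,a,b,z,M]/(F_1,F_2), \]
where
\begin{align*}
F_1&=uvs-u-v-1-(ua+vb-z)M,\\
F_2&=ua^2+vb^2+sz^2-2z(a+b)-abzM.
\end{align*}
\end{prop}
\begin{proof}
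\emph{Every seed is coprime.} Regard $\B_{1,0}$ as a skew form $\omega$ on $\ZZ^5$. The matrix of any other seed is the matrix of $\omega$ in another basis. Mutation at $j$ replaces $e_j$ by $-e_j$, and each other $e_i$ by $e_i+\max(\omega(e_i,e_j),0)e_j$.

As in \cite{SSVZ00}, let $q:\ZZ^5\to\ZZ/2$ be the function which is $1$ on the initial basis and satisfies $q(w+w')=q(w)+q(w')+\omega(w,w')$. If $q(e_i)=q(e_j)=1$ and $\ell=\omega(e_i,e_j)$, then $q(e_i+\ell e_j)=1+\ell+\ell^2=1$. So $q$ is $1$ on the basis of every seed.

By \eqref{eq: ratios}, the kernel of $\omega$ is generated by $\delta=(1,1,1,0,0)$, and $q(\delta)=1$. Suppose some seed is not coprime. By Lemma \ref{lemma: coprime}, $\delta=\alpha e_i+\beta e_j$ in its basis, with $\alpha$ and $\beta$ odd. Pairing with $e_i$ shows that $\omega(e_i,e_j)=0$, so $q(\delta)=\alpha+\beta=0$. This is a contradiction, and so $\U=\U_\x$ by Theorem \ref{thm: BFZ}.

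\emph{The quotient embeds in $\mathcal F$.} Let $S$ be the abstract quotient ring in the statement, and set $x=vb-z$ and $y=ua-z$. There is a polynomial identity
\begin{equation}\label{eq: syzygy}
uvF_2-z^2F_1=ux^2+vy^2+z^2-xyzM.
\end{equation}
In $\mathcal F$, we have $F_1=0$ by \eqref{eq: uvs}, and then $F_2=0$ by \eqref{eq: M} and \eqref{eq: syzygy}. This gives a map $S\to\mathcal F$.

After $z$ is inverted, $F_2$ eliminates $s$. So $S[z^{-1}]$ is the quotient of $\ZZ[u,v,a,b,z^{\pm1},M]$ by the right side of \eqref{eq: syzygy}. That polynomial is linear in $M$. Its two coefficients are coprime, since $x$ and $y$ are irreducible and neither divides $ux^2+vy^2+z^2$. Thus $S[z^{-1}]$ is a domain with fraction field $\QQ(u,v,a,b,z)=\mathcal F$.

At $z=0$, the polynomial $F_2=ua^2+vb^2$ is irreducible over every field, and it does not divide $F_1$. Hence $\dim S/(z)\leq5$, while $\dim S[z^{-1}]=6$. It follows that $S$ is a complete intersection of dimension $6$. In particular, $S$ is Cohen--Macaulay and $z$ is not a zero divisor. Therefore $S\to\mathcal F$ is injective.

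\emph{The criterion applies.} The generators of $S$ are $M$ and six cluster variables, so $S\subseteq\U_\x$. Condition (a) of Lemma \ref{lemma: criterion} holds by \eqref{eq: Mcharts}. For (b), consider a point at which two of $x,y,z,u,v$ vanish.

Suppose $z\neq0$. Then $F_2$ determines $s$. The pairs $\{x,y\}$, $\{u,y\}$ and $\{v,x\}$ cannot vanish, so up to symmetry there are two cases.
\begin{itemize}
\item If $u=v=0$, then $zM=1$, and the point is determined by $a,b,z$.
\item If $u=x=0$, then $v=-1$ and $z=-b$, and the point is determined by $a,b,M$.
\end{itemize}
Suppose $z=0$. Then one of $y=ua$ and $x=vb$ vanishes, and $F_2$ shows that both do. So $F_1$ reads $uvs=u+v+1$. Up to symmetry there are again two cases.
\begin{itemize}
\item If $uv\neq0$, then $a=b=0$, and the point is determined by $u,v,M$.
\item If $u=0$, then $v=-1$ and $b=0$, and the point is determined by $a,s,M$.
\end{itemize}
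Each case has dimension at most $3$. Lemma \ref{lemma: criterion} gives $S=\U_\x$.
\end{proof}

\begin{coro}\label{coro: normal}
For the seed $(\x,\B_{1,0})$, the cluster algebra is the part of $\U$ in non-negative degrees, and it is generated by the cluster variables
\[ z,\ a,\ b,\ u,\ v,\ p,\ r,\ s. \]
It is normal, and $\A\neq\U=\A[M]$.
\end{coro}
\begin{proof}
By Lemma \ref{lemma: degrees}, $\A\subseteq\U_{\geq0}$. Among the generators of $\U$, the elements $u,v,s$ have degree $0$, the elements $a,b,z$ have degree $1$, and $M$ has degree $-1$. So $\U_{\geq0}$ is generated by $u,v,s,a,b,z$ and the products $aM,bM,zM$. By \eqref{eq: prs} and \eqref{eq: uvs},
\[ aM=vs-p-1,\qquad bM=us-r-1,\qquad zM=uvs-up-vr+1. \]
Hence the eight listed variables generate $\U_{\geq0}$, and $\A=\U_{\geq0}$. This ring does not contain $M$. It is normal because it is the intersection of the normal domains $\U$ and $\ZZ[(x/z)^{\pm1},(y/z)^{\pm1},u^{\pm1},v^{\pm1}][z]$.
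\end{proof}

\begin{rem}
The elements of positive degree form a prime ideal of $\A$. It has height one, because the quotient $\A_0$ contains the algebraically independent elements $u,v,xM,yM$. Every cluster meets this ideal. So $\operatorname{Spec}\A$ contains a divisor which is missed by all cluster tori, and $M$ has a pole along it.
\end{rem}

\subsection{A cluster algebra which is not normal}

Now take the seed $(\x,\B_{2,0})$. Let $a,c,p$ be as in Lemma \ref{lemma: uflip}, and let $b,\bar x,\bar z,r$ be as in Lemma \ref{lemma: vflip}. Besides \eqref{eq: M} and \eqref{eq: bars}, these satisfy
\begin{gather}
ua=y+z,\qquad up=xM+v+1,\qquad pyz=x^2+a(vy+z),\label{eq: urel}\\
vb=x^2+z^2,\qquad vr=(yM)^2+(u-1)^2,\label{eq: vrel}\\
x\bar x=y^2+b,\qquad z\bar z=y^2+ub,\qquad br=\bar x^2+\bar z^2.\label{eq: brel}
\end{gather}

\begin{lemma}\label{lemma: upper2}
The upper bound $\U_\x$ is the normalization of
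\[ S=\ZZ[x,y,z,a,\bar x,\bar z,u,v,p,r,M]\subset\mathcal F. \]
\end{lemma}
\begin{proof}
The ring $S$ lies in $\U_\x$, and it contains $x',y',z',a$ and $b=x\bar x-y^2$. It remains to check condition (b) of Lemma \ref{lemma: criterion}. Consider a point at which two of $x,y,z,u,v$ vanish.

\emph{Suppose $v\neq0$.} By \eqref{eq: bars}, \eqref{eq: urel} and \eqref{eq: vrel}, the point is determined by $x,z,a,u,p,M$.
\begin{itemize}
\item If two of $x,y,z$ vanish, then all three do, by \eqref{eq: M} and \eqref{eq: urel}. Then $ua=0$, and the parameters are $p$, $M$, and one of $u,a$.
\item Otherwise $u=0$. Then $y=-z\neq0$, so $x=0$ and $v=-1$. The last equation of \eqref{eq: urel} determines $p$, and the parameters are $z,a,M$.
\end{itemize}

\emph{Suppose $v=0$ and $u\neq0$.} Then \eqref{eq: urel} determines $a$ and $p$ from the other coordinates, and $x^2+z^2=0=xyz$.
\begin{itemize}
\item If $y\neq0$, then $x=z=0$. By \eqref{eq: brel}, $b=-y^2$ and $u=1$, and $r$ is determined. By \eqref{eq: vrel}, $M=0$. The parameters are $y,\bar x,\bar z$.
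\item If $x=y=z=0$, then $u=1$, $b=0$ and $\bar x^2+\bar z^2=0$. Up to finitely many choices, the parameters are $\bar x,r,M$.
\item If $y=0$ and $xz\neq0$, then $u=1$, $\bar x=b/x$ and $\bar z=b/z$, so that $br=0$. Up to finitely many choices, the parameters are $x$, $M$, and one of $b,r$.
\end{itemize}

\emph{Suppose $u=v=0$.} Then $xM=-1$, $z^2=-x^2$ and $y=-z$, so $xyz\neq0$. Now \eqref{eq: urel} and \eqref{eq: brel} determine $p,\bar x,\bar z$ from $x,y,z,a,b$. They also determine $r$, unless $b=0$. Up to finitely many choices, the parameters are $x$, $a$, and one of $b,r$.

Each case has dimension at most $3$.
\end{proof}

\begin{prop}\label{prop: nonnormal}
The cluster algebra of $(\x,\B_{2,0})$ is finitely generated and is not normal.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemma: vflip} to the cluster $(x,a,c,p,v)$, and Lemma \ref{lemma: uflip} to the cluster $(\bar x,y,\bar z,u,r)$. This gives cluster variables $s$ and $\bar s$ with
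\[ vs=(aM)^2+(p-1)^2,\qquad u\bar s=\bar xM+r+1. \]
Let $\A'\subseteq\A$ be the subring generated by $x,y,z,a,\bar x,\bar z,u,v,p,r,s,\bar s$. It contains $xM$, $\bar xM$, $(yM)^2$ and $(aM)^2$. Multiplying \eqref{eq: M} by $M^2$ gives
\[ (zM)^2-(xM)(yM)(zM)+u(xM)^2+v(yM)^2=0, \]
and the same holds with $\bar x,\bar z,r$ in place of $x,z,v$. So the product of $M$ with each of $x,y,z,a,\bar x,\bar z$ is integral over $\A'$. These six generators of $S$ have degree $1$, and $u,v,p,r$ have degree $0$. Hence every element of $S_{\geq0}$ is integral over $\A'$.

By Lemma \ref{lemma: upper2}, a cluster variable $w$ satisfies a monic equation over $S$, which we may take to be homogeneous. Since $\deg w\geq0$, the coefficients lie in $S_{\geq0}$. So $w$ is integral over $\A'$. Therefore $\A$ lies between $\A'$ and its normalization. It is then a finite $\A'$-module, and so a finitely generated ring.

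The element $yM$ has degree zero and is integral over $\A$. We claim that it is not in $\A$. Let $\sigma$ be the automorphism of $\mathcal F$ which negates $x$ and fixes $y,z,u,v$. Since $k=2$, it fixes all of the ratios \eqref{eq: ratios}. By Lemma \ref{lemma: degrees} and \eqref{eq: separation}, it fixes every cluster variable of degree zero. These variables generate $\A_0$, because no cluster variable has negative degree. However, $\sigma(yM)=-yM$.
\end{proof}

\section{Example: the pentagon quiver}

This section proves part (3) of Theorem \ref{thm: main}. The second quiver in Figure \ref{fig: seeds} has cluster $\x=(x_0,\dots,x_4)$, indexed by $\ZZ/5$, and
\[ m_i^+=x_{i-1}^2x_{i+2},\qquad m_i^-=x_{i+1}^2x_{i-2}. \]
Give every $x_i$ degree $1$.

\subsection{Finite generation}

For $j=1,2$, define quintics
\[ \Pi=x_0x_1x_2x_3x_4,\qquad Q_j=\sum_ix_i^3x_{i-j}x_{i+j},\qquad R_j=\sum_ix_ix_{i-j}^2x_{i+j}^2. \]
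Set $G=Q_2/\Pi$ and $H=R_1/\Pi$. These have degree zero.

\begin{lemma}\label{lemma: quintic}
We have $\sum_ix_i^5=5\Pi+Q_1G-R_2H$.
\end{lemma}
\begin{proof}
Write $[n_0n_1n_2n_3n_4]$ for the sum of the five cyclic shifts of $\prod_ix_i^{n_i}$. Then
\begin{align*}
Q_1Q_2&=[61111]+[43210]+[31420]+[30241]+[40123],\\
R_1R_2&=[22222]+[32104]+[14203]+[13024]+[34012].
\end{align*}
The last four terms of the two lines agree. So $Q_1Q_2-R_1R_2=\Pi\sum_ix_i^5-5\Pi^2$.
\end{proof}

\begin{prop}\label{prop: HMfg}
The upper cluster algebra of the pentagon quiver is the normalization of $S=\ZZ[x_0,\dots,x_4,G,H]$. In particular, it is finitely generated.
\end{prop}
\begin{proof}
Here $P_0=x_2x_4^2+x_1^2x_3$. Modulo $x_0$, we have
\[ Q_2\equiv x_1x_4P_0,\qquad R_1\equiv x_2x_3P_0. \]
So $G-x_0'/(x_2x_3)$ and $H-x_0'/(x_1x_4)$ lie in $\ZZ[x_0,x_1^{\pm1},\dots,x_4^{\pm1}]$. By cyclic symmetry, $S\subseteq\U_\x$, and condition (a) of Lemma \ref{lemma: criterion} holds.

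Consider a point of $S$ at which two of the $x_i$ vanish. Then $Q_2=\Pi G$ and $R_1=\Pi H$ vanish there. If $x_0=x_1=0$, then $R_1=x_2^2x_3x_4^2$. If $x_0=x_2=0$, then $Q_2=x_1^3x_3x_4$. Up to cyclic symmetry these are all the cases, so a third $x_i$ vanishes. Every monomial of $Q_1$ and $R_2$ involves three distinct variables, and Lemma \ref{lemma: quintic} now gives $\sum_ix_i^5=0$. Thus $(x_0,\dots,x_4)$ lies on one of finitely many lines. Allowing for $G$ and $H$, the dimension is at most $3$. By Lemma \ref{lemma: criterion}, $\U_\x$ is the normalization of $S$.

It remains to show that $\U=\U_\x$. The exchange matrix is circulant, with eigenvalues $(\zeta-\zeta^{-1})(\zeta+\zeta^{-1}-2)$ for $\zeta^5=1$. So the matrix of every seed has rank $4$. By Section \ref{section: gradings}, its kernel is spanned by the vector of degrees of the cluster.

The degree zero part of $\U_\x$ is finite over $S_0=\ZZ[G,H]$. A cluster is algebraically independent, so it contains at most two variables of degree zero. The kernel vector therefore has at least three non-zero entries, and no two columns are linearly dependent. Lemma \ref{lemma: coprime} and Theorem \ref{thm: BFZ} give $\U=\U_\x$.
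\end{proof}

\subsection{Failure of the Cohen--Macaulay property}

The grading exhibits $\operatorname{Spec}\U$ as a family of cones. We examine the generic member.

\begin{prop}\label{prop: HMcm}
For the pentagon quiver, neither $\U$ nor $\U\otimes\CC$ is Cohen--Macaulay.
\end{prop}
\begin{proof}
For finitely generated algebras, the Cohen--Macaulay property survives localization and extension of the ground field. So it suffices to treat $V=\U\otimes\CC$. By flatness, $V=\bigcap_i(C_i\otimes\CC)$, which is a normal domain. It is finite over $\CC[x_0,\dots,x_4,G,H]$. Hence it is non-negatively graded, and $V_0$ is finite over $\CC[G,H]$.

Order the Laurent monomials lexicographically, and let $g,h\in\ZZ^5$ be the leading exponents of $G$ and $H$. They are cyclic shifts of $(2,-1,0,0,-1)$ and $(0,1,-1,-1,1)$. In some position $g$ is zero and $h$ is $\pm1$, and $g$ is primitive. So $g$ and $h$ are linearly independent, and
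\begin{equation}\label{eq: saturated}
(\QQ g+\QQ h)\cap\ZZ^5=\ZZ g+\ZZ h.
\end{equation}
In particular, $G$ and $H$ are algebraically independent.

Let $K$ be the fraction field of $V_0$, and let $T=V\otimes_{V_0}K$. This localization of $V$ is a normal graded domain of dimension $3$, with $T_0=K$. Hence $X=\operatorname{Proj}T$ is a normal projective surface over $K$, and
\[ H^0(X,\OO_X)=K,\qquad H^1(X,\OO_X)=H^2_{T_+}(T)_0. \]
If $V$ were Cohen--Macaulay, the second group would vanish. We will show that it does not, by computing $\chi(\OO_X)$ in two ways.

\emph{The canonical sheaf of $X$ is trivial.} Let $Y_i$ be the spectrum of the degree zero part of $C_i\otimes\CC$. Setting one $x_j$ with $j\neq i$ equal to $1$ identifies $Y_i$ with the smooth hypersurface $x_ix_i'=P_i$ in $\CC^2\times(\CC^*)^3$. All the $Y_i$ contain the torus of $\mathbb P^4$. Let $\Omega$ be an invariant volume form on this torus. Up to a scalar, $\Omega$ is the product of $dx_i/x_i$ with an invariant volume form on $(\CC^*)^3$. This is the Poincar\'e residue form of the hypersurface, so $\Omega$ extends to a nowhere vanishing form on each $Y_i$.

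The generic fiber $X_i$ of $Y_i\to\operatorname{Spec}V_0$ is smooth over $K$, as the characteristic is zero. It is the open subset of $X$ where $x_j\neq0$ for all $j\neq i$. The relative form $\Omega/(dG\wedge dH)$ trivializes the canonical bundle of $\bigcup_iX_i$. On the complement of this union, two of the $x_j$ vanish. By the proof of Proposition \ref{prop: HMfg}, that complement has codimension at least two. Since $X$ is normal, $\omega_X\cong\OO_X$. Serre duality gives $h^2(\OO_X)=1$, and so
\begin{equation}\label{eq: chi}
\chi(\OO_X)=2-h^1(\OO_X).
\end{equation}

\emph{A group of order five acts freely on $X$.} Let $\zeta$ be a primitive fifth root of unity, and set $\tau(x_j)=\zeta^jx_j$. Each $P_i$ is an eigenvector, so $\tau$ preserves the charts and hence $V$. It fixes every monomial of $G$ and of $H$.

Let $f\in V_0$ be an eigenvector of $\tau$. Since $f$ is algebraic over $\CC(G,H)$, its leading exponent lies in $\QQ g+\QQ h$. By \eqref{eq: saturated}, $\tau$ fixes its leading monomial, so the eigenvalue is $1$. Thus $\tau$ acts trivially on $K$, and it defines a $K$-automorphism of $X$.

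The $x_j$ define an equivariant morphism $X\to\mathbb P^4_K$, because $T$ is finite over the $K$-subalgebra that they generate. The only geometric fixed points of $\tau$ in $\mathbb P^4$ are the five coordinate points. By Lemma \ref{lemma: quintic}, none of them is in the image of $X$. So the action is free.

The quotient $\pi:X\to X'=X/\langle\tau\rangle$ is therefore a cyclic \'etale cover. Hence $\pi_*\OO_X=\bigoplus_{m=0}^4L^m$ for a line bundle $L$ with $L^5\cong\OO_{X'}$. By Snapper's theorem \cite[Chapter I]{Kle66}, $\chi(L^m)$ is a polynomial in $m$. It is also periodic, so it is constant, and $\chi(\OO_X)=5\chi(\OO_{X'})$.

Comparing with \eqref{eq: chi} gives $h^1(\OO_X)\equiv2\pmod5$. In particular, $H^1(X,\OO_X)\neq0$.
\end{proof}

\begin{rem}
Two earlier constructions suggested this example, although the proof uses neither. The pentagon quiver is dual to a hexagonal dimer model with spectral curves of genus two, so the work of Goncharov and Kenyon \cite{GK13} leads one to expect a family of cones over abelian surfaces. The polynomials $\Pi,Q_j,R_j$ and $\sum_ix_i^5$ are the six Heisenberg-invariant quintics of Horrocks and Mumford \cite{HM73}, which arise in their study of abelian surfaces in $\mathbb P^4$.
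\end{rem}

\end{document}
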